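# Noise-induced resonance at the critical point and the end of hysteresis in coupled oscillators with inertia

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study stationary states of infinitely many globally coupled oscillators with inertia $\mu$, coupling $K$ and noise level $T$. Hong and Choi found numerically that the noise-divided dc power of the phase velocity peaks near the critical noise level $T_c$, and that noise weakens hysteresis. We prove that the peak lies exactly at $T_c$ whenever the driving forces are bounded by $r$ and $K\ge C_0(r+\mu^3r^4)$, with $C_0$ an absolute constant. For every inertia and every symmetric distribution of finite variance $\sigma^2$, we prove that the transition is continuous at strong noise. At large inertia the onset changes from subcritical to supercritical at $T\simeq(32\pi/9)\,\mu^3\sigma^4\ln^2(\mu\sigma)$.

## I. Introduction

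Globally coupled phase oscillators are the standard setting for the study of synchronization [1]. When the oscillators have inertia, as Josephson junctions do, the transition can become discontinuous and hysteretic [2]. Hong and Choi [3] simulated this system with noise. They saw the hysteresis fade as the noise grew. They also found a resonance without periodic driving: the dc power of the phase velocity, divided by $T$, has a maximum close to $T_c$. To our knowledge this coincidence has remained a numerical observation.

The order of the transition has received more attention. Acebrón, Bonilla and Spigler [4] obtained the linear threshold and found that inertia hardens the bifurcation. Gupta, Campa and Ruffo [5] concluded from simulations that the transition is of first order whenever inertia, noise and frequency spread are all nonzero. Stationary states have since been computed by matrix continued fractions [6] and to first order in the inertia [7]. Recently Kostin and Smirnov [8] derived the exact cubic response at any inertia and showed that sufficiently broad distributions give a subcritical onset. Their analysis is local in the order parameter, and they leave the large-inertia behavior at fixed distribution for later study.

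The purpose of this paper is to prove that the resonance lies exactly at $T_c$ and to determine how noise ends the discontinuous transition. The main obstacle is that, at fixed inertia, strong noise means weak friction in natural units. Amplitude expansions are singular in that limit, as Barré and Métivier showed in related problems [9]. We therefore control the stationary law through its entropy production, which is possible at every friction and every value of the order parameter. The continuity that we prove at strong noise excludes distant synchronized branches as well as nearby ones, and so contradicts the phase diagram proposed in [5].

Section II introduces the system and its exact identities. Section III treats the order of the transition, Sec. IV treats the resonance, and Sec. V gives a summary.

## II. System of Coupled Oscillators

The equations of motion are

$$\mu\ddot\phi_i+\dot\phi_i+\frac KN\sum_j\sin(\phi_i-\phi_j)=\omega_i+\eta_i(t),\qquad \langle\eta_i(t)\eta_j(t')\rangle=2T\delta_{ij}\delta(t-t'),$$

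with $\mu,K,T>0$. The forces $\omega_i$ have a symmetric distribution $g$ of variance $0<\sigma^2<\infty$, and $\langle\cdot\rangle_g$ denotes the average over $g$. As in [3], we take $N=\infty$ and consider stationary states with constant mean phase. Each oscillator then moves in the potential $-K\Delta\cos\phi$, where $\Delta$ is the order parameter.

Measure time in units of $\sqrt{\mu/T}$, let $w$ be the velocity in these units, and put

$$x=K\Delta/T,\qquad b=\omega\sqrt{\mu/T},\qquad \beta=\sigma\sqrt{\mu/T},\qquad \gamma=(\mu T)^{-1/2}.$$

A single oscillator has the generator

$$L=w\partial_\phi-x\sin\phi\,\partial_w+\gamma\,[\partial_w^2-(w-b)\partial_w].$$

It has a unique invariant law, with a smooth density $f$ and finite moments [10]. By uniqueness and tightness this law depends continuously on the parameters. We write $E$ for its expectation and set

$$z_k=Ee^{ik\phi},\qquad z=z_1,\qquad c=\operatorname{Re}z,\qquad m=Ew/b,\qquad \delta=1-m.$$

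Thus $m\omega$ is the mean phase velocity. At $b=0$ the law is the Gibbs law, $c=A(x)\equiv I_1(x)/I_0(x)$, and we put $m=0$.

Changing the sign of $b$ conjugates $z$. Synchronized states are therefore the solutions $x>0$ of

$$T/K=H(x,T)\equiv\langle c\rangle_g/x. \tag{1}$$

Note that $|H|\le1/x$. Below, $C$ and the constants in $O(\cdot)$, $\lesssim$ and $\gtrsim$ are absolute unless stated otherwise.

**Balance relations.** Apply $EL=0$ to $w^2/2-x\cos\phi$, to $w$, and to functions of $\phi$. With a bar denoting the uniform average over the circle, this gives

$$Ew^2=1+mb^2,\qquad x\operatorname{Im}z=\gamma b\delta,\qquad E[w\psi(\phi)]=mb\,\bar\psi. \tag{2}$$

Entropy balance gives $E(\partial_w\ln f)^2=1$. To justify it, take a convex $j$ that vanishes near zero, with $j''$ of compact support. Integrating the equation for $j(f)$ yields $\int j''(f)(\partial_wf)^2=\int[fj'(f)-j(f)]$. Now let $j''(f)$ increase to $1/f$.

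Together with (2), this implies

$$E(\partial_w\ln f+w)^2=mb^2,\qquad E(\partial_w\ln f+w-b)^2=\delta b^2\equiv\varepsilon^2 .$$

In particular $0\le m\le1$. Integration by parts and the Cauchy–Schwarz inequality give, for test functions $U$,

$$|E[\partial_wU-wU]|^2\le mb^2E|U|^2,\qquad |E[\partial_wU-(w-b)U]|^2\le\varepsilon^2E|U|^2. \tag{3}$$

Take $U=\psi(\phi)$ in the first inequality, and then choose $\psi=1-z^*e^{i\phi}$. We obtain

$$m|\bar\psi|^2\le E|\psi|^2,\qquad \delta\ge|z|^2. \tag{4}$$

Bounds on the drift of this kind are due to Dechant and Sasa [11].

**Fourier representation.** Let $F_k(\xi)=Ee^{ik\phi+i\xi(w-b)}$. As in [8], stationarity becomes a first-order hierarchy,

$$(k-\gamma\xi)F_k'+(ikb-\gamma\xi^2)F_k=\tfrac12x\xi\,(F_{k+1}-F_{k-1}).$$

Define

$$\tau(s)=\frac{1-e^{-\gamma s}}{\gamma},\quad \Phi(s)=\int_0^s\tau,\quad \xi_k(s)=\xi e^{-\gamma s}+k\tau(s),\quad W_k(s)=e^{-\gamma\int_0^s\xi_k^2}.$$

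Integration along characteristics gives

$$F_k(\xi)=\frac x2\int_0^\infty\xi_k\,e^{ikbs}\,W_k\,(F_{k-1}-F_{k+1})(\xi_k)\,ds\qquad(k\ne0), \tag{5}$$

$$F_0(\xi)=e^{-\xi^2/2}-\frac{x}{2\gamma}\mathcal D(F_1-F_{-1})(\xi),\qquad \mathcal DN(\xi)\equiv\int_0^\xi e^{(y^2-\xi^2)/2}N(y)\,dy. \tag{6}$$

The kernels satisfy $|\mathcal DN(\xi)|\lesssim\min(|\xi|,|\xi|^{-1})\sup|N|$ and

$$\gamma\int_0^\infty\xi_k^2W_k\,ds=1,\qquad W_k\,e^{-\xi_k^2/2}=e^{-\xi^2/2-k\int_0^s\xi_k}. \tag{7}$$

We write $W$ for $W_1$ at $\xi=0$, so that $We^{-\tau^2/2}=e^{-\Phi}$.

For $\gamma\le1$ put $\ell=\gamma^{-1/3}$. The monotone path $\xi_k$ crosses $[-\ell/8,\ell/8]$ with speed at least $1/2$, so it stays there for a time at most $\ell/2$. Hence, uniformly in $\xi$ and $k\neq0$,

$$W_k\lesssim e^{-s/(64\ell)},\qquad \int W_k\,ds\lesssim\gamma^{-1/3},\qquad \int|\xi_k|W_k\,ds\lesssim\gamma^{-2/3}. \tag{8}$$

The last bound follows from the preceding one, (7) and Cauchy–Schwarz.

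Let $\lambda_k=\int_0^\infty k\tau\, e^{ikbs-k^2\Phi}ds$, so that $|\lambda_k|\le1/k$. As $x\to0$ we have $z/x\to\lambda_1/2$. This gives the known threshold [4],

$$H(0,T)=\tfrac12\langle\operatorname{Re}\lambda_1\rangle_g,\qquad K_c=T/H(0,T).$$

Since $\Phi\ge s^2/(2+\gamma s)$, any random time with hazard rate at least $\tau(s)$ has $n$th moment $O((1+\gamma)^n)$ for each fixed $n$. In particular $H(0,T)=\frac12+O(\beta^2(1+\gamma)^2)$.

## III. Phase Synchronization

**Theorem 1.** *Let $g$ be symmetric with finite variance $\sigma^2>0$.*

*(a) Fix $\mu$. As $T\to\infty$, all synchronized states obey, uniformly in $K$,*

$$\frac T{K_c}-\frac TK=[1+o(1)]\,\frac{I_2(x)}{2I_0(x)}. \tag{9}$$

*For large $T$ there is thus no synchronized state when $K\le K_c$. Such states exist when $K>K_c$, and all of them have $\Delta$ of order $(K-K_c)^{1/2}$ as $K\downarrow K_c$.*

*(b) Write $H(x,T)=H(0,T)+c_3x^2+O(x^4)$ at fixed parameters. As $\mu T\to\infty$ and $\mu\sigma^2/T\to0$,*

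$$16c_3=-1+[1+o(1)]\,\frac{\sqrt{2\pi}}3\,\frac{\mu^{3/2}\sigma^2}{T^{1/2}}\ln(\mu T). \tag{10}$$

*Put $T_*=(32\pi/9)\mu^3\sigma^4\ln^2(\mu\sigma)$ and fix $0<\eta<1$. For large $\mu$, the onset is supercritical when $T\ge(1+\eta)T_*$ and subcritical when $\mu^2\sigma^3\le T\le(1-\eta)T_*$. In the latter range at least two synchronized states coexist with incoherence for $K$ slightly below $K_c$.*

**Proof of (a).** We may assume $\gamma\le1$. We first bound

$$Y(b)=x^{-2}\,(z/x-\lambda_1/2).$$

Entropy balance gives $|F_k(\xi)|\le\min(1,|\xi|^{-1})$. Successive use of (5), (6) and (8) then gives

$$|F_k|\lesssim x\gamma^{-1/3}\ \ (k\neq0),\qquad |F_2|\lesssim\frac{x^2}{\gamma},\qquad |F_0-e^{-\xi^2/2}|\lesssim \frac{x^2\gamma^{-4/3}}{|\xi|}.$$

One more use of (5), with $k=1$ and $\xi=0$, yields

$$|Y(b)|\lesssim\gamma^{-5/3}. \tag{11}$$

To gain a factor $b^2$, we extend (11) to complex $b$. Restrict $x$ to $(0,x_1]$ and let constants depend on $x_1$. Let $L_0$ be the generator at $b=0$, $\pi$ its Gibbs law, and $\Pi$ the projection onto the mean-zero subspace of $L^2(\pi)$. We use the hypocoercive estimate $\|L_0^{-1}\Pi\|\le C/\gamma$, valid for $\gamma\le1$ and uniformly for $x\le x_1$ [10,12].

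The identity $\gamma\|\partial_wu\|^2=-\operatorname{Re}\langle u,L_0u\rangle$ shows that $\mathcal T=-\gamma\partial_wL_0^{-1}\Pi$ satisfies

$$\|\mathcal T\|\le C,\qquad \|\mathcal T\partial_w^*\|\le1,\qquad\text{where }\partial_w^*=w-\partial_w .$$

Since $L=L_0+\gamma b\partial_w$, the invariant law has the expansion $E\psi=\sum_nb^n\pi(\mathcal T^n\psi)$ (compare [10]). This continues $E$ analytically, as a bounded functional on $L^2(\pi)$, to a disk $|b|\le b_0\le1/12$ independent of $\gamma$. On that disk $|E\partial_w^*U|\lesssim\|U\|$. Taking $U=e^{ik\phi+i\xi w}$, we see that $\tilde F_k=e^{ib\xi}F_k$ obeys $|\tilde F_k|\lesssim\min(1,|\xi|^{-1})$.

In the equations for $\tilde F_k$, the factor $e^{ikbs}W_k$ of (5) is replaced by $e^{ib\gamma\int\xi_k}W_k$. Its modulus is at most $W_k^{1/2}e^{\gamma|b|^2s/2}\lesssim W_k^{1/4}$, which obeys the same integral bounds as in (8). The kernel of $\mathcal D$ acquires a factor $e^{ib(\xi-y)}$, which leaves the bound on $\mathcal D$ intact. Hence (11) holds on the disk.

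For real $b$, $\operatorname{Re}Y$ is the even part of $Y$. The Schwarz lemma for $|b|\le b_0$, and (11) itself for $|b|>b_0$, give

$$|\operatorname{Re}Y(b)-Y(0)|\lesssim b^2\gamma^{-5/3}.$$

Moreover $x^2Y(0)=A/x-\frac12=-I_2/(2I_0)$. Averaging over $g$, we find for $x\le x_1$

$$\Big|H(0,T)-H(x,T)-\frac{I_2}{2I_0}\Big|\lesssim x^2\beta^2\gamma^{-5/3}=x^2(\mu\sigma)^2\gamma^{1/3}.$$

Here $I_2/I_0\gtrsim x^2$, so the relative error vanishes as $T\to\infty$. For $x>x_1$ the left side is at most $2/x_1+o(1)$, while $I_2/I_0\ge1-2/x_1$. Since $x_1$ is arbitrary, (9) follows. Existence for $K>K_c$ follows from (1) and the intermediate value theorem. ∎

**Proof of (b).** At fixed $\gamma$, iterating (5) and (6) gives an expansion in $x$ with remainders uniform in real $b$. By (7) and an integration by parts,

$$F_1(\xi)=\frac x2e^{-\xi^2/2}\Big[1+ib\int_0^\infty e^{ibs-\Phi-\xi\tau}ds\Big]+O(x^3).$$

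The cubic term of $z$ has one part passing through $F_2$ and one passing through $F_0$.

For the first part, use (7) at each of the three steps. The result is $-\frac1{16}$ times the mean of $e^{ib(s+2s'+s'')}$, where $s,s',s''$ are random times with hazard rates at least $\tau$. Its contribution to $c_3$ is $-\frac1{16}+O(\beta^2)$.

For the second part, let primes denote evaluation at $s'$. From $F_{-1}(\xi)=F_1(-\xi)^*$ and (6),

$$F_0-e^{-\xi^2/2}=-\frac{ibx^2}{2\gamma}e^{-\xi^2/2}\int_0^\infty e^{-\Phi'}\,\frac{\sinh(\xi\tau'-ibs')+i\sin bs'}{\tau'}\,ds'+O(x^4).$$

Insert this in (5), take the real part, and put $p=\tau\tau'$. The contribution to $c_3$ is the $g$-average of

$$\frac b{8\gamma}\iint\frac{\tau^2}{p}\,e^{-\Phi-\Phi'}\big[(e^p-1)\sin b(s-s')+(1-e^{-p})\sin b(s+s')\big]\,ds\,ds'. \tag{12}$$

This is a form of the cubic response of [8]. What we need is its asymptotic behavior.

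Write $\langle b\sin bs\rangle_g=\beta^2s\,v(\beta s)$. The function $v$ is continuous, with $|v|\le v(0)=1$. The second term of (12) is then $O(\beta^2/\gamma)$. In the first term we symmetrize in $s,s'$ and use $e^{p-\Phi-\Phi'}=WW'e^{-(\tau-\tau')^2/2}$. It becomes $\beta^2J/(16\gamma)$, with

$$J=\iint WW'e^{-(\tau-\tau')^2/2}\,\frac{1-e^{-p}}p\,(\tau^2-\tau'^2)(s-s')\,v\big(\beta(s-s')\big)\,ds\,ds'.$$

By (8), the region $\max(s,s')>\gamma^{-1/2}$ contributes $o(1)$. Elsewhere $ds/d\tau=1+O(\gamma^{1/2})$, and we change variables to $y=\tau-\tau'$ and $t=(\tau+\tau')/2$. Up to factors $1+o(1)$, the integrand becomes

$$y^2e^{-y^2/2}\;v\;WW'\;\frac{2t(1-e^{-p})}{p},\qquad p=t^2-\frac{y^2}4,\quad t>\frac{|y|}2 .$$

The last factor is $O\big((1+y^2)/(1+t)\big)$, and it is asymptotic to $2/t$ at large $t$. Also $WW'=1-O(t^3/\ell^3)$ for $t\le\ell$, and $WW'\lesssim e^{-t/(64\ell)}$ throughout. For fixed $y$ we have $v\to1$, so the $t$ integral is $y^2e^{-y^2/2}[2+o(1)]\ln\ell$. Dominated convergence in $y$ gives

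$$J=[2\sqrt{2\pi}+o(1)]\ln\ell .$$

Since $\ln\ell=\frac16\ln(\mu T)$, this proves (10).

As $\mu\to\infty$, (10) applies uniformly for $T\ge\mu^2\sigma^3$. Its explicit positive term decreases with $T$ and tends to $(1\pm\eta)^{-1/2}$ at $T=(1\pm\eta)T_*$. This gives the stated signs of $c_3$. If $c_3>0$, then $H$ first rises above $H(0,T)$ and later tends to zero. Equation (1) therefore has at least two solutions for $K$ slightly below $K_c$. ∎

The subcritical onset thus survives far beyond $T\sim\mu\sigma^2$, the level at which thermal motion already dominates the spread of velocities.

## IV. Noise-induced Resonance

The dc power of the phase velocity is proportional to $\langle m^2\omega^2\rangle_g$. Up to normalization, the quantity plotted in Fig. 3 of [3] is

$$\chi_0=\langle m^2\omega^2\rangle_g/T.$$

We take this as its definition and make no use of a fluctuation-dissipation relation. Let $T_c$ be the largest solution of $KH(0,T)=T$.

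**Theorem 2.** *There is an absolute constant $C_0$ with the following property. Let $g$ be symmetric, supported in $[-r,r]$, with $\sigma>0$. Let $\mu>0$ and*

$$K\ge C_0\,(r+\mu^3r^4).$$

*Then synchronized states exist for every $T<T_c$, and the one with the largest $\Delta$ satisfies*

$$\chi_0(T)\le\frac{\sigma^2}{T_c}\Big(\frac T{T_c}\Big)^{1/2}. \tag{13}$$

*For $T\ge T_c$ every stationary state has $\chi_0\le\sigma^2/T$, with equality in the incoherent state. Among these states, $\chi_0$ therefore has the maximum $\sigma^2/T_c$, reached at $T_c$ and at no other noise level.*

Some lower bound on $K$ is necessary. By (2), $|m\omega|\ge|\omega|-K$. If the support of $g$ extends beyond $K$, then $\chi_0$ diverges as $T\to0$ in every state.

We treat strong, moderate and weak mean fields in turn. The first two cases use the identity $EL[wG(\phi)]=0$, which reads

$$E[w^2G']=xE[PG]+xam\,\bar G,\qquad a=\frac{\gamma b}{x},\quad P=\sin\phi-a. \tag{14}$$

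They also use (3) with $U=wG'$, which gives

$$|E[(w^2-1)G']|\le\sqrt{mb^2(1+mb^2)}\,\sup|G'|. \tag{15}$$

**Lemma 1 (strong field).** *If $\nu=(T+|\omega|+\mu\omega^2)/(K\Delta)$ is small enough, then $m\le3/x$ and $c\ge1-C\sqrt\nu$.*

*Proof.* Note that $\nu=1/x+|a|+b^2/x$. Take $G=P$ in (14) and $\psi=|P|$ in (4). Since $\overline{|P|}\ge2/\pi$, we get

$$\frac4{\pi^2}\,m\le EP^2\le\frac1x+m\Big(\frac{b^2}x+a^2\Big).$$

For small $\nu$ this gives $m\le3/x$, $EP^2\le2/x$ and $mb^2\le3\nu$.

It remains to exclude mass near the top of the potential. Take $G=-P(1-\cos\phi)$, for which $PG\le0$. Then (14) and (15) give

$$EG'=E\cos^2\phi-c-E[P\sin\phi]\le C\sqrt\nu .$$

Both $E\sin^2\phi$ and $E[P\sin\phi]$ are $O(\sqrt\nu)$, and the claim follows. ∎

**Lemma 2 (moderate field).** *If $x\le x_1$ and $|b|(1+\gamma)\le1$, then $|c-A(x)|\le C(x_1)\,|b|(1+\gamma)$.*

*Proof.* The function

$$G(\phi)=e^{-x\cos\phi}\int_0^\phi e^{x\cos y}(\cos y-A)\,dy$$

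is periodic and solves $G'-xG\sin\phi=\cos\phi-A$. Insert it in (14) and use (15). ∎

Near $T_c$ an absolute error bound is not enough. We must compare the loss of coherence directly with the slowing of the oscillators. Define

$$\vartheta=r\sqrt{\mu/T}\,\big(\gamma+\gamma^{-1/2}\big)=\frac rT+\Big(\frac{\mu^3r^4}T\Big)^{1/4},\qquad \hat\delta=\frac{\langle\omega^2\delta\rangle_g}{\sigma^2}.$$

On the support of $g$ we have $|b|(1+\gamma)\le2\vartheta$.

**Lemma 3 (weak field).** *There are absolute constants $x_0,\vartheta_0>0$ such that, for $x\le x_0$ and $\vartheta\le\vartheta_0$,*

$$H(x,T)/H(0,T)\ge1-\tfrac35\hat\delta .$$

*Proof.* Here $o(1)$ refers to $x+\vartheta\to0$, uniformly in $\gamma$ and in $|\omega|\le r$.

*Step 1: the velocities are nearly Gaussian.* Put

$$N_k=F_k'+\xi F_k=iE\big[(\partial_w\ln f+w-b)\,e^{ik\phi+i\xi(w-b)}\big].$$

Then $|N_k|\le\varepsilon$. The density of $w$ is at most $\frac12\int|\partial_wf|\le\frac12$, so Cauchy–Schwarz in $\phi$ and Plancherel's theorem give $\|N_k\|_2^2\le\pi\varepsilon^2$. Hence $F_k=z_ke^{-\xi^2/2}+R_k$, where $R_k=\mathcal DN_k$ satisfies

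$$|R_k|\lesssim\varepsilon\min(|\xi|,|\xi|^{-1}),\qquad \|R_k\|_1\lesssim\varepsilon. \tag{16}$$

The second bound holds because $\int_y^\infty e^{(y^2-\xi^2)/2}d\xi\lesssim1/(1+y)$ is square integrable on $y>0$.

Let $\Gamma=\min(\gamma^{-1/3},\gamma^{-1})$. By (7), (8) and (16), the terms $R_{k\pm1}$ contribute $O(x\varepsilon\Gamma)$ to (5), uniformly in $\xi$. Thus

$$z_k=\frac x2\big[\lambda_k(z_{k-1}-z_{k+1})+O(\varepsilon\Gamma)\big],\qquad \varepsilon\Gamma\le\vartheta .$$

It follows that $z_k=O(x)$ for $k\ge1$, that $z_3=o(x)$, and that $z=[\frac12+o(1)]x$. With (4), we obtain

$$\delta\ge[\tfrac14+o(1)]x^2,\qquad \frac cx-\frac{\operatorname{Re}\lambda_1}2=O(x+\varepsilon\Gamma). \tag{17}$$

*Step 2: a second iteration.* We now evaluate $z/x=\frac12\int\tau e^{ibs}W(F_0-F_2)(\tau)\,ds$ more precisely. Equations (5) and (7), with Step 1, give

$$F_2(\tau)=[\tfrac18+o(1)]\,x^2e^{-\tau^2/2}+O(x\varepsilon\Gamma).$$

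Moreover $\Gamma\int\tau W\,ds\lesssim1/\gamma$. For $\gamma\le1$ this is (8), and for $\gamma\ge1$ it follows from $W\le e^{1/2-\Phi}$.

Equations (6) and (2) give

$$F_0-e^{-\xi^2/2}=-ib\delta\,\xi e^{-\xi^2/2}-\frac x{2\gamma}\mathcal D(R_1-R_{-1}).$$

The first term contributes $\frac12b\delta\int\tau^2e^{-\Phi}\sin bs\,ds=O(\varepsilon^2)$ to $c/x$, since $\tau\le\min(s,1/\gamma)$.

The second term contributes $O(x\varepsilon/\gamma)$. For $\gamma\ge1$, use $|\mathcal DR_{\pm1}|\lesssim\varepsilon|\xi|$ and (7). For $\gamma\le1$, the inequality $\tau\ge1-e^{-s}$ implies $W\,ds\le e^{3/2}d\tau$, and we use $\int_0^\infty\xi|\mathcal DR|\,d\xi\le\|R\|_1$ with (16). Altogether,

$$\frac cx-\frac{\operatorname{Re}\lambda_1}2=-[\tfrac1{16}+o(1)]\,x^2+O\Big(\varepsilon^2+\frac{x\varepsilon}\gamma\Big). \tag{18}$$

*Step 3: additional slowing at weak friction.* For $\gamma\le1$ we claim that

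$$\delta\gtrsim x^2/d^3,\qquad d=\max(\gamma^{1/3},x^{1/2}). \tag{19}$$

We may assume $b\ne0$. Let $B(w)=\exp(-bw-w^2/2d^2)$, so that $B'-(w-b)B=-(1+d^{-2})wB$. The bound on the velocity density gives $EB^2\lesssim d$ and $EB'^2\lesssim1/d$. By (3),

$$|E[\psi(\phi)\,wB]|\lesssim\varepsilon d^{5/2}\qquad\text{whenever }|\psi|\le1 .$$

The identity $EL[B\sin\phi]=0$ reads

$$xb\,E[B\sin^2\phi]=-E\Big[\Big(\cos\phi+\frac x{d^2}\sin^2\phi\Big)wB\Big]-\gamma E\big[\sin\phi\,\big(B''-(w-b)B'\big)\big].$$

Its right side is $O(\varepsilon d^{5/2}+\gamma\varepsilon d^{-1/2})=O(\varepsilon d^{5/2})$.

By (16) and Fourier inversion, $\int f\sin^2\phi\,d\phi$ differs from half the unit Gaussian density centered at $b$ by $O(x+\varepsilon)$, uniformly in $w$. Hence $E[B\sin^2\phi]\gtrsim d$. Since $\varepsilon=|b|\sqrt\delta$, (19) follows.

*Step 4: averaging.* We have $\langle\varepsilon^2\rangle_g=\beta^2\hat\delta$ and $\langle\varepsilon\rangle_g\le\beta\hat\delta^{1/2}$. The lower bounds in (17) and (19) also hold for $\hat\delta$. There are three cases.

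- If $\gamma\ge1$, then $x\lesssim\hat\delta^{1/2}$. The averaged $O$-term in (18) is $O(\vartheta\hat\delta)$.
- If $\gamma\le1$ and $x\le\gamma^{2/3}$, then $x\lesssim(\gamma\hat\delta)^{1/2}$. That term is $O(\beta\gamma^{-1/2}\hat\delta)$, which is again $O(\vartheta\hat\delta)$.
- If $x\ge\gamma^{2/3}$, then $\hat\delta\gtrsim x^{1/2}\ge\gamma^{1/3}$. The averaged $O$-term in (17) is $O\big((x^{1/2}+\vartheta)\hat\delta\big)$.

In every case

$$H(0,T)-H(x,T)\le\frac{x^2}{16}+o(\hat\delta)\le[\tfrac14+o(1)]\,\hat\delta .$$

Dividing by $H(0,T)=\frac12+o(1)$ proves the lemma. ∎

**Proof of Theorem 2.** The assertion for $T\ge T_c$ follows from $0\le m\le1$. For $T<T_c$ put $u=T/T_c$. We must show that $\langle m^2\omega^2\rangle_g\le\sigma^2u^{3/2}$.

Fix $\theta\le1/243$ so small that Lemma 1 applies and gives $c>\frac12$ whenever $\nu\le4\theta$. By enlarging $C_0$ we can ensure that $r+\mu r^2\le\theta K$, and that $\vartheta$ is as small as we wish for all $T\ge\theta K$.

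We first locate $T_c$. In the original units, $2H(0,T)$ is the mean of $\langle\cos\omega t\rangle_g$ over the random time $t$ for which $T[t-\mu(1-e^{-t/\mu})]$ is a unit exponential variable. The bracket is convex in $t$ and vanishes at zero, so $|T\partial_Tt|\le t$. The derivative of $\langle\cos\omega t\rangle_g$ is at most $\sigma^2t$ in modulus. The moment bound of Sec. II therefore gives

$$|T\partial_TH(0,T)|+|H(0,T)-\tfrac12|\lesssim\vartheta^2. \tag{20}$$

Thus $K_c(T)$ increases on $T\ge\theta K$, and $K/3\le T_c\le K/2$. For $\theta K\le T<T_c$ we have $K>K_c$, so synchronized states exist. Each of them has $x\le1/\theta$ and $u=H(x,T)/H(0,T_c)$.

Suppose that such a state has $x\le x_0$. By (20), $H(0,T_c)\le u^{-1/10}H(0,T)$. Lemma 3 then gives

$$u^{9/10}\ge1-\tfrac35\hat\delta\ge(1-\hat\delta)^{3/5}.$$

Hence $\langle m^2\omega^2\rangle_g/\sigma^2\le1-\hat\delta\le u^{3/2}$.

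Suppose instead that $x_0\le x\le1/\theta$. Lemma 2 gives $u=2A/x+O(\vartheta)$. The Turán inequality $I_1^2>I_0I_2$ [13] is equivalent to $1-A^2<2A/x$. With (4), it gives

$$m\le1-c^2\le u+O(\vartheta).$$

On this range $2A/x$ stays in a compact subset of $(0,1)$. So $m^2\le u^{3/2}$ once $\vartheta$ is small.

Finally let $T\le\theta K$. Every $\Delta\ge\frac12$ has $\nu\le4\theta$, so $\langle c\rangle_g>\Delta$ at $\Delta=\frac12$. Since $\langle c\rangle_g<\Delta$ at $\Delta=1$, the largest solution has $\Delta>\frac12$. Lemma 1 gives $m\le6T/K\le3u$. As $u\le3\theta\le1/81$, we conclude that $m^2\le9u^2\le u^{3/2}$. ∎

For fixed $\mu$ and $g$ and large $K$, Theorem 1(a) also applies near $T_c$. Then $\chi_0$ is continuous at $T_c$, and (13) shows that the peak is a corner rather than a rounded maximum.

Theorem 2 does not require a continuous transition. At fixed $g$ and large $\mu$, the range $C_0(r+\mu^3r^4)\le K\ll T_*$ is nonempty, and the onset there is subcritical by Theorem 1(b). The maximum is then attained at $T_c$ on the incoherent branch.

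## V. Summary

We have proved that the resonance observed by Hong and Choi lies exactly at the critical noise level and has height $\sigma^2/T_c$. This holds for every inertia and every symmetric distribution supported in $[-r,r]$, provided $K\ge C_0(r+\mu^3r^4)$. The reason is that, just below $T_c$, synchronization lowers the dc power faster than the factor $1/T$ grows.

We have also proved that strong noise makes the transition continuous at every inertia, with no synchronized state below the linear threshold. At large inertia the onset remains subcritical up to $T_*=(32\pi/9)\mu^3\sigma^4\ln^2(\mu\sigma)$, to leading order.

The results concern stationary states at $N=\infty$. We have not proved the dynamical stability or uniqueness of the synchronized state. We have not evaluated $C_0$, so Theorem 2 does not certify the particular parameters simulated in [3], and the term $\mu^3r^4$ may not be optimal. The resonance at nonzero frequency is left open.
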